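\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rG}{\mathbb G_2}
\newcommand{\Gad}{\mathbb G_2^{\mathrm{ad}}}
\newcommand{\CG}{\mathbf{CG}}
\newcommand{\DG}{\mathbf{DG}}
\newcommand{\bS}{\mathbf S}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\rH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sC}{\mathsf C}
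\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}
\newcommand{\EU}{\mathcal{E}nd\,\mathcal U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[The Cayley Grassmannian and its double]{Strong Exceptional Collections on the Cayley Grassmannian and its Double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the Cayley Grassmannian has a full strong Lefschetz exceptional collection of 15 vector bundles over the integers, and hence over every field. In characteristic zero we also construct a full strong Lefschetz exceptional collection of 36 vector bundles on the double Cayley Grassmannian, the smooth equivariant compactification of the group $\rG_2$ with Picard number one. In the first case fullness is read off from the weights of a torus action. In the second case we show that the orthogonal to the collection is a Calabi--Yau category of dimension 14, which forces it to vanish.
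\end{abstract}
\maketitle

\section{Introduction}

A full exceptional collection on a smooth projective variety $X$ is most useful when it is strong and consists of vector bundles. The sum of its members is then a tilting bundle, and $\Db(X)$ is the derived category of a directed quiver with relations. The basic examples are the collections of Beilinson \cite{Be} and Kapranov \cite{Kap}. Such statements are sensitive to the ground field: Kapranov's collection on a Grassmannian is full and exceptional over $\ZZ$, but in small characteristics it is in general not strong \cite{BLV,E}.

Much less is known for varieties that are not homogeneous. Ruzzi \cite{R} showed that there are six non-homogeneous smooth projective symmetric varieties of Picard number one. Four are hyperplane sections of homogeneous varieties. The other two are attached to the group $\rG_2$; Manivel \cite{M1,M2} named them the Cayley Grassmannian $\CG$ and the double Cayley Grassmannian $\DG$.

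Benedetti and Manivel \cite{BM} proposed an exceptional collection of maximal length on $\CG$. Guseva \cite[Theorem 1.1]{G} constructed a full Lefschetz collection of vector bundles on $\CG$ over an algebraically closed field of characteristic zero. That collection is not strong, and the proof uses the Borel--Bott--Weil theorem and a nondegenerate invariant quadratic form. We do not know of any earlier description of $\Db(\DG)$.

In this paper we remove the restriction on the ground field from Guseva's theorem, make the collection strong, and construct a collection of the same kind on $\DG$.

\subsection{The two varieties}
Let $V=\ZZ^7$, with basis $e_{-3},\dots,e_3$ and dual basis $x_{-3},\dots,x_3$. Omitting wedge signs, put
\begin{equation}\label{lambda}
\lambda=x_0x_1x_2x_{-3}-x_0x_{-1}x_{-2}x_3+x_1x_{-1}x_2x_{-2}+x_1x_{-1}x_{-3}x_3+x_2x_{-2}x_{-3}x_3 .
\end{equation}
In characteristic zero this is, after rescaling $x_0$, the general 4-form of \cite[Section 2.3]{G}. Let $\cU$ and $\cQ$ be the tautological subbundle and quotient bundle on $\Gr(3,V)$. The \textbf{Cayley Grassmannian} $\CG_\ZZ$ is the zero scheme of $\lambda\in\rH^0(\cQ^\vee(1))$. It is smooth over $\ZZ$, and its fibers are Fano eightfolds of index 4 (Lemma \ref{smooth}).

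Now let the ground field be algebraically closed of characteristic zero. Let $\bS$ be the spinor variety of $\mathrm{Spin}_{14}$. We use $\cU$ also for its tautological bundle of rank 7, and $\cO(1)$ for the ample generator of its Picard group. The \textbf{double Cayley Grassmannian} $\DG\subset\bS$ is the zero locus of a general section of $\cU(1)$. It is a Fano variety of dimension 14 and index 7 that compactifies $\rG_2$.

\subsection{The main results}
On $\CG_\ZZ$ put
\begin{equation}\label{defK}
\fB=(\cU,\cO,\cU^\vee),\qquad \cP=\Lambda^2\cQ,\qquad
\cK=\Ker\bigl(V^\vee\otimes\cU\to(\cU^\vee\otimes\cU)/\cO\bigr).
\end{equation}
We will see that $\Ext^1(\cU,\cK)=\ZZ$. A generator defines a bundle $\cE$ of rank 16,
\begin{equation}\label{defE}
0\to\cK(1)\to\cE\to\cU(1)\to0 ,
\end{equation}
modelled on the auxiliary bundle $\cE_{16}$ of \cite{G}.

\begin{theorem}\label{thmA}
The $15$ vector bundles
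\begin{equation}\label{colA}
\underbrace{\fB,\ \cP,\ \cE}_{\text{block }1};\quad
\underbrace{\fB(1),\ \cP(1)}_{\text{block }2};\quad
\underbrace{\fB(2)}_{\text{block }3};\quad
\underbrace{\fB(3)}_{\text{block }4}
\end{equation}
form a full strong Lefschetz exceptional collection on $\CG_\ZZ$, and on its base change to any field.
\end{theorem}

Guseva's collection is a mutation of \eqref{colA}, so it is full over $\ZZ$ as well (Corollary \ref{guseva}).

On $\DG$, let $\cA$ be the restriction of the Atiyah extension of $\cO_{\bS}(1)$,
\begin{equation}\label{defA}
0\to\cO\to\cA\to\Lambda^2\cU^\vee\to0 .
\end{equation}
Its analogue for $\mathrm{Spin}_{12}$ is used in \cite{BFS}. In Section \ref{secDG} we construct two elementary modifications $\cA_\pm\subset\cA$ along the boundary divisor $\DG\setminus\rG_2$, and a mutation $\cF$ of $\Sigma^{2,1}\cU^\vee$.

\begin{theorem}\label{thmB}
Let $\fA=(\cA_+,\cA_-,\cA,\cO(1),\cU^\vee(1))$. Over an algebraically closed field of characteristic zero,
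\begin{equation}\label{colB}
\cF,\ \fA;\quad\fA(1);\quad\fA(2);\quad\fA(3);\quad\fA(4);\quad\fA(5);\quad\fA(6)
\end{equation}
is a full strong Lefschetz exceptional collection of $36$ vector bundles on $\DG$. Its residual category is generated by $\cF$.
\end{theorem}

In particular, both varieties have tilting bundles. The first block of \eqref{colB} is as short as possible, because there can be at most seven blocks. We do not treat $\DG$ in positive characteristic.

Here is an outline of the proofs. For $\CG$ we use a general criterion (Proposition \ref{criterion}) for varieties on which $\Gm$ acts with finitely many fixed points. It involves only the largest weights of some bundles at the fixed points, so it does not depend on the characteristic. The self-duality of $\cE$, which is an ingredient of the fullness proof in \cite{G}, becomes a consequence of fullness.

For $\DG$ we use two small resolutions of the boundary divisor, both fibered in linear sections of the spinor tenfold. They show that the rotation functor of \cite{KS} is the identity on the orthogonal to \eqref{colB}. This orthogonal is therefore Calabi--Yau of dimension 14, and Hochschild homology shows that it is zero. The idea of using orthogonality to only a part of an exceptional collection on a subvariety appears, in a different form, in \cite{BKS}.

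\subsection{Organization of the paper}
Section \ref{prelim} contains the background and Section \ref{seccrit} the criterion for fullness. Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{secCG} and \ref{secDG}. The cohomology computations, including the exceptionality of \eqref{colA}, are in Appendices \ref{appA} and \ref{appB}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
We write $\Bbbk$ for an algebraically closed field. Unless stated otherwise, functors are derived. An object is \textbf{acyclic} if all its cohomology groups vanish. An exceptional collection is \textbf{strong} if $\Ext^i$ between its members vanishes for $i\ne0$. It is \textbf{Lefschetz} if it is divided into blocks so that each block, twisted by $\cO(-1)$, is contained in the preceding one.

A collection of vector bundles $E_i$ on a smooth projective $\ZZ$-scheme is strong exceptional if each $\mathrm{RHom}(E_i,E_j)$ is a free group in degree zero, equal to $\ZZ$ for $i=j$ and to $0$ for $i>j$. These complexes are perfect and commute with base change, so the condition can be checked on geometric fibers. The same holds for fullness: an object orthogonal to all $E_i$ remains so on every fiber, and an object that vanishes on every fiber is zero.

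\subsection{Mutations and residual categories}
Let $X$ be smooth and projective over $\Bbbk$. We use the left and right mutation functors $\LL$ and $\RR$ of \cite{Bo}, with the conventions of \cite[Section 2.2]{G}. Moving the last member of an exceptional collection to the front and twisting it by $\omega_X$ preserves exceptionality and fullness. We call this operation and its inverse a \textbf{Serre move}.

For an admissible subcategory $\mathsf V\subset\Db(X)$ we write $F\equiv G \bmod\mathsf V$ if $F$ and $G$ are isomorphic in $\Db(X)/\mathsf V$. If $\mathsf V=\langle\mathsf V_1,\mathsf V_2\rangle$ is a semiorthogonal decomposition, the quotient functor gives an equivalence
\begin{equation}\label{quot}
{}^\perp\mathsf V_1\cap\mathsf V_2^\perp\xrightarrow{\ \sim\ }\Db(X)/\mathsf V .
\end{equation}

\begin{theorem}[{\cite[Theorem 2.8 and its proof]{KS}}]\label{rotation}
Let $\omega_X=\cO(-m)$, and let $\mathsf B$ be an admissible subcategory such that $\sW=\langle\mathsf B,\dots,\mathsf B(m-1)\rangle$ is semiorthogonal. Then $\tau=\LL_{\mathsf B}(-\otimes\cO(1))$ is an autoequivalence of the \textbf{residual category} $\sW^\perp$. One has $\tau^i\simeq\LL_\sW(-\otimes\cO(i))$ for $0\le i\le m$, and the Serre functor of $\sW^\perp$ is $\tau^{-m}[\dim X]$.
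\end{theorem}

\begin{theorem}[{\cite[Section 5]{K3}}]\label{CY}
Let $\operatorname{char}\Bbbk=0$. If a nonzero admissible subcategory $\mathsf N\subset\Db(X)$ has Serre functor $[n]$, then $\mathrm{HH}_{-n}(\mathsf N)\ne0$.
\end{theorem}

Hochschild homology is additive, and $\mathrm{HH}_{-n}(X)$ has dimension $h^{n,0}(X)$ for $n=\dim X$. So a Fano variety has no such subcategory with $n=\dim X$.

\section{A criterion for fullness}\label{seccrit}

Let $\Gm$ act on a smooth projective variety $X$ with finitely many fixed points. The characteristic is arbitrary. For an equivariant perfect complex $F$ and a fixed point $p$, let $w_p(F)$ be the largest weight in the cohomology of the derived fiber $F_p$, or $-\infty$ if $F_p=0$. Let $d_p$ be the sum of the negative weights of $T_pX$.

The next lemma is a weight estimate of the kind used by Teleman \cite{T} and Halpern-Leistner \cite{HL}. The way we apply it resembles the triangularity argument for Steinberg's basis \cite{St}.

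\begin{lemma}\label{peak}
If the function $q\mapsto w_q(F)+d_q$ on fixed points has a finite maximum attained at only one point, then $F$ is not acyclic.
\end{lemma}
\begin{proof}
By \cite{BB}, $X$ has a filtration by closed invariant subsets whose successive differences are cells $X_q$. Each $X_q$ is equivariantly isomorphic to the part of $T_qX$ of positive weight. Thus $\mathrm R\Gamma(X,F)$ is an iterated extension of the local cohomology complexes of $F$ along the cells. If $N$ is the normal bundle of $X_q$, the complex for $X_q$ has an exhaustive increasing filtration with factors
\[
\mathrm R\Gamma\bigl(X_q,\ F\otimes\det N\otimes(S^mN^\vee)^\vee\bigr)[-\operatorname{rk}N],\qquad m\ge0 .
\]
The coordinate functions on $X_q$ and the space $N_q$ have negative weights. Hence this complex has no weights above $w_q(F)+d_q$, and its part of that weight is a shift of the top weight part of $F_q$. So exactly one cell contributes to the maximal weight, and its contribution is nonzero.
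\end{proof}

\begin{proposition}\label{criterion}
Let $\sD\subset\Db(X)$ be generated by an exceptional collection of equivariant bundles. Suppose that there are real numbers $c_p$ and equivariant bundles $G_p\in\sD$, indexed by the fixed points, such that
\begin{equation}\label{ineq}
c_p+w_p(G_p)>c_q+w_q(G_p)\qquad\text{for all }q\ne p .
\end{equation}
Then $\sD=\Db(X)$.
\end{proposition}
\begin{proof}
Otherwise $\RR_\sD(L)\ne0$ for some power $L$ of an equivariant ample line bundle. Mutations can be performed equivariantly. So $F=\RR_\sD(L)^\vee$ is a nonzero equivariant complex, and all $F\otimes G_p$ are acyclic. The support of $F$ is closed and invariant, hence contains a fixed point. Choose $p$ that maximizes $w_p(F)+d_p-c_p$. Then
\[
w_q(F\otimes G_p)+d_q=\bigl(w_q(F)+d_q-c_q\bigr)+\bigl(c_q+w_q(G_p)\bigr)
\]
attains its maximum only at $q=p$. This contradicts Lemma \ref{peak}.
\end{proof}

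\section{The Cayley Grassmannian}\label{secCG}

We will often use the isomorphisms $\Lambda^2\cU\simeq\cU^\vee(-1)$ and $\cP^\vee\simeq\cP(-1)$. Let $\Gm$ act so that $x_i$ has weight $i$. It preserves $\lambda$. Its fixed points on $\Gr(3,V)$ are the subspaces $\langle e_i\mid i\in I\rangle$ for triples $I\subset\{-3,\dots,3\}$. The weights of $\cU^\vee$ at such a point are the elements of $I$, and those of $\cQ^\vee$ are the other four indices.

\subsection{Smoothness}
\begin{lemma}\label{smooth}
The scheme $\CG_\ZZ$ is smooth over $\ZZ$ of relative dimension $8$, with canonical bundle $\cO(-4)$. Each geometric fiber has $15$ fixed points.
\end{lemma}
\begin{proof}
A triple $I$ lies on $\CG$ if and only if it is contained in none of the five monomials of \eqref{lambda}. No two monomials share three indices, so there are $35-20=15$ such triples. Up to permutations of $(1,2,-3)$, extended to the opposite indices, and a global change of sign, they are $\{0,1,-1\}$, $\{0,1,-2\}$ and $\{1,2,3\}$.

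In each of these three cases, every $l\notin I$ occurs in some monomial together with two elements of $I$. The differential $\mathcal{H}om(\cU,\cQ)\to\cQ^\vee(1)$ of the section at $I$ sends each basis vector to zero or, up to sign, to a basis vector. By the preceding observation every basis vector is reached. So the differential is surjective at all fixed points in every characteristic. The locus where it is not surjective is closed and invariant, hence empty. The canonical bundle is given by adjunction.
\end{proof}

By Proposition \ref{exceptional} and base change, $\Ext^1(\cU,\cK)=\ZZ$, and \eqref{defE} is nonsplit on every fiber. It remains to prove Theorem \ref{thmA} for the fiber $\CG$ over an arbitrary algebraically closed field. The collection \eqref{colA} is exceptional there by the same proposition.

\subsection{Fullness}
\begin{proposition}\label{fullA}
The collection \eqref{colA} is full.
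\end{proposition}
\begin{proof}
Twist \eqref{colA} by $\cO(-1)$ and apply a Serre move to its last member. The resulting collection is equivariant. The category $\sD$ that it generates contains
\[
\cO(t),\ \cU(t),\ \cU^\vee(t-1)\quad(-1\le t\le2),\qquad \cP(-1),\quad\cP,\quad\cE(-1).
\]
By \eqref{defK} and \eqref{defE} it contains $\EU=\cU^\vee\otimes\cU$. The tautological sequence and the Koszul complex
\[
0\to\Lambda^2\cU\to V\otimes\cU\to S^2V\otimes\cO\to S^2\cQ\to0
\]
show that it contains $\cQ(-1)$, $S^2\cQ(-1)$ and their duals.

We apply Proposition \ref{criterion} to the data below. The six middle columns give $w_I$ of the indicated bundles. The last column is $c_I+w_I(G_I)$.
\[
\begin{array}{c|rrrrrr|r|c|r}
I&\cO(1)&\cU^\vee&\cU&\cQ^\vee&\cQ&\cP&c_I&G_I&\\ \hline
3,2,1&6&3&-1&0&3&5&-1.5&\cO(2)&10.5\\
3,2,0&5&3&0&1&3&5&0.0&\cO(1)&5.0\\
3,2,-1&4&3&1&1&3&5&0.5&\cU(1)&5.5\\
3,1,0&4&3&0&2&3&5&0.2&\cQ^\vee(1)&6.2\\
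3,1,-2&2&3&2&2&3&4&1.2&\cU^\vee&4.2\\
2,0,-1&1&2&1&3&3&5&1.4&(S^2\cQ)^\vee(1)&8.4\\
3,0,-3&0&3&3&2&2&3&1.0&\EU&7.0\\
2,0,-2&0&2&2&3&3&4&1.7&\cO&1.7\\
1,0,-1&0&1&1&3&3&5&1.5&\cP&6.5\\
1,0,-2&-1&1&2&3&3&4&1.6&\cP(-1)&6.6\\
2,-1,-3&-2&2&3&3&2&2&1.2&\cU&4.2\\
0,-1,-3&-4&0&3&3&2&1&0.7&S^2\cQ(-1)&8.7\\
1,-2,-3&-4&1&3&3&1&1&0.9&\cU^\vee(-1)&5.9\\
0,-2,-3&-5&0&3&3&1&0&0.8&\cQ(-1)&6.8\\
-1,-2,-3&-6&-1&3&3&0&-1&0.7&\cO(-1)&6.7
\end{array}
\]
The function $w_J$ is additive on tensor products and doubles on symmetric squares. So the table gives every value $c_J+w_J(G_I)$, and for $J\ne I$ this value is smaller than the last entry of row $I$. For example, for $G_I=\EU$ the values are
\[
0.5,\ 3,\ 4.5,\ 3.2,\ 6.2,\ 4.4,\ \mathbf 7,\ 5.7,\ 3.5,\ 4.6,\ 6.2,\ 3.7,\ 4.9,\ 3.8,\ 2.7 .
\]
Thus \eqref{ineq} holds and $\sD=\Db(\CG)$.
\end{proof}

\subsection{Self-duality and strongness}
\begin{lemma}\label{selfdual}
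We have $\cE^\vee(1)\simeq\cE$ and $\Ext^\bullet(\cP,\cE)=0$.
\end{lemma}
\begin{proof}
Put $\cE'=\cE^\vee(1)$. By Proposition \ref{exceptional} and Serre duality, the category ${}^\perp\cE'$ contains $\fB(s)$ for $1\le s\le4$ and $\cP(s)$ for $0\le s\le3$. The collection $(\cP,\cE,\fB(1),\cP(1),\fB(2),\fB(3),\fB(4))$ is full. The right orthogonal to its members other than $\cE$ is therefore generated by one exceptional object. It contains the exceptional object $\cE'$, so
\[
{}^\perp\cE'=\langle\cP,\fB(1),\cP(1),\fB(2),\fB(3),\fB(4)\rangle .
\]
The bundle $\cP(2)$ lies in this category and in $\langle\fB(3),\fB(4)\rangle^\perp$. Hence $\cP(2)\in\langle\cP,\fB(1),\cP(1),\fB(2)\rangle$. Twisting by $\cO(2)$ gives $\cP(4)\in{}^\perp\cE'$, that is, $\Ext^\bullet(\cE',\cP)=0$. So $\cE'$ satisfies the orthogonality conditions that define $\langle\cE\rangle$ in the full collection above. Both are exceptional bundles, hence $\cE'\simeq\cE$. The second claim follows from $\cP\in{}^\perp\cE'$.
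\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Only strongness remains. By Lemma \ref{selfdual} it suffices to show that
\begin{equation}\label{pos}
\rH^{>0}(\CG,Y\otimes T(t))=0\qquad(t\ge0)
\end{equation}
for $Y\in\fB\cup\{\cP\}$ and $T\in\fB\cup\{\cP,\cE\}$. We use the bundles $\nabla^a$ of Appendix \ref{appA}.

First let $T\in\fB\cup\{\EU\}$. If $Y\in\fB$ or $Y=\Lambda^2\cU$, all factors $\nabla^a$ of $Y\otimes T(t)$ have $a_3\ge-2$, and \eqref{pos} holds by Lemma \ref{bottA}. The factors of $\cU\otimes\cU\otimes T(t)$ have $a_3\ge-2$ or $(a_2,a_3)=(0,-3)$, so this bundle has no cohomology above degree 2. The case $Y=\cP$ now follows from the exact sequences
\[
0\to\Gamma^2\cU\to V\otimes\cU\to\Lambda^2V\otimes\cO\to\cP\to0,\qquad
0\to\Gamma^2\cU\to\cU\otimes\cU\to\Lambda^2\cU\to0,
\]
where $\Gamma^2$ is the divided square.

For $T=\cE$, dualize \eqref{defE} and \eqref{defK}. Lemma \ref{selfdual} gives exact sequences
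\[
0\to\cU^\vee\to\cE\to\cK^\vee\to0,\qquad 0\to\mathfrak{sl}(\cU)\to V\otimes\cU^\vee\to\cK^\vee\to0,
\]
where $\mathfrak{sl}(\cU)=\Ker(\EU\to\cO)$. The previous cases give $\rH^{>1}(Y\otimes\mathfrak{sl}(\cU)(t))=0$, and \eqref{pos} follows.

Finally let $Y=T=\cP$. On $\Gr(3,V)$ each Koszul term $\cP\otimes\cP\otimes\Lambda^l\cQ(t-l)$ is filtered by dual Weyl modules of $\cQ$ with highest weights $b$ such that $b_4\ge-3$; for $l=4$ note that $\Lambda^4\cQ(-4)=\cO(-3)$. If $b_4\ge0$, such a bundle has no higher cohomology by Kempf vanishing. If $-3\le b_4\le-1$, it is acyclic because $\cO_{\PP^3}(b_4)$ is. The Koszul resolution of $\cO_{\CG}$ gives \eqref{pos}.
\end{proof}

Contraction with $\lambda$ gives a map $\Lambda^2\cU\to\Lambda^2\cQ^\vee$. Any two indices occur together in a monomial of \eqref{lambda}. So at a fixed point the three basis vectors have nonzero images of distinct weights, and the map is an embedding of vector bundles over $\ZZ$. As in \cite{G}, let $\mathcal R$ be the kernel of the dual map $\cP\to\Lambda^2\cU^\vee$, let $\Sigma^{2,1}\cU^\vee=(\cU^\vee\otimes\Lambda^2\cU^\vee)/\Lambda^3\cU^\vee$, and let $\mathfrak E=(\cO,\cU^\vee,\Lambda^2\cU^\vee)$.

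\begin{corollary}\label{guseva}
The collection $(\mathfrak E,\mathcal R,\Sigma^{2,1}\cU^\vee;\ \mathfrak E(1),\mathcal R(1);\ \mathfrak E(2);\ \mathfrak E(3))$ is full and exceptional on $\CG_\ZZ$.
\end{corollary}
\begin{proof}
We work on a geometric fiber. Apply a Serre move to $\cU$ in \eqref{colA}. Then mutate $\cP,\cE$ to the right through $\cU(1)=\Lambda^2\cU^\vee$, and $\cP(1)$ through $\cU(2)$. By strongness, $\dim\Hom(\cP,\cU(1))$ does not depend on the characteristic, and it equals 1 by \cite[Appendix B]{G}. So $\RR_{\cU(1)}\cP=\mathcal R$. The bundle $\Sigma^{2,1}\cU^\vee$ lies in ${}^\perp\cU(1)$ by Lemma \ref{acyclic}(b), and it is congruent to $\cE[1]$ modulo $\langle\cU(1)\rangle$. So it is $\RR_{\cU(1)}\cE[1]$.
\end{proof}

\section{The double Cayley Grassmannian}\label{secDG}

In this section $\operatorname{char}\Bbbk=0$ and $X=\DG$. Write $V_{14}=V_+\oplus V_-$, where $V_\pm$ are the 7-dimensional representations of the two factors of $\rG\times\rG\subset\mathrm{Spin}_{14}$. On $\bS$ we have $V_{14}/\cU=\cU^\vee$ and $\det\cU^\vee=\cO(2)$. The Koszul complex
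\begin{equation}\label{kos}
0\to\Lambda^2\cU\to\Lambda^2V_{14}\otimes\cO\to V_{14}\otimes\cU^\vee\to S^2\cU^\vee\to0
\end{equation}
is exact. Let $\Delta=\rH^0(\bS,\cO(1))^\vee$. The bundle $\Delta\otimes\cO$ has a filtration with factors $\Lambda^{2i}\cU^\vee(-1)$, $0\le i\le3$. The first two factors form the affine tangent bundle $\cA(-1)$, and the last is $\cU(1)$. Put $\cA'=\cA^\vee(1)$. Dualizing, we get
\begin{equation}\label{spin}
0\to\Theta(-1)\to\Delta^\vee\otimes\cO\to\cA'\to0,\qquad 0\to\cU^\vee\to\Theta\to\Lambda^3\cU^\vee\to0 .
\end{equation}

Let $\Gad\subset\Gr(2,7)$ be the adjoint variety of $\rG$. It is a 5-dimensional linear section of the Grassmannian, and its points are called null planes. Let $\cN$ be its tautological bundle and $\cO(H)=\det\cN^\vee$. By \cite[Lemma 4.4]{G}, the filtration $\cN\subset\cN^\perp\subset V_\pm\otimes\cO$ has factors
\begin{equation}\label{filt}
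\cN,\qquad S^2\cN(H),\qquad\cN^\vee=\cN(H).
\end{equation}
By \cite[Section 6.4]{K1},
\begin{equation}\label{gad}
\Db(\Gad)=\langle\cO(-H),\cN,\cO,\cN^\vee,\cO(H),\cN^\vee(H)\rangle .
\end{equation}

\subsection{The boundary divisor}
We use the following facts from \cite[Sections 2 and 3]{M2}. The variety $X$ is cut out by the image in $\cU(1)$ of a $\rG\times\rG$-invariant spinor $z\in\Delta$. Its Picard group is generated by $\cO(1)$, and $\omega_X=\cO(-7)$. The group has three orbits $X\setminus D$, $D^\circ=D\setminus Z$ and $Z$, where $D$ is a hyperplane section and $Z$ has codimension 4 in $X$.
\begin{itemize}
\item On the open orbit $U\cap V_\pm=0$.
\item On $D^\circ$ the spaces $N_\pm=U\cap V_\pm$ are null planes, and the fiber of $\cO(-1)$ is spanned by a tensor of rank two in $N_+\otimes N_-$.
\item On $Z$ the spaces $U\cap V_\pm$ are 3-dimensional and belong to the closed orbit of $\CG$. The null planes in such a space form a line \cite[Proposition 4.1]{G}.
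\end{itemize}
In particular, on $D^\circ$ we have
\begin{equation}\label{flop}
\cN_+^\vee\simeq\cN_-(1),\qquad \cO(H_++H_-)\simeq\cO(2),\qquad(\cU/\cN_+)^\vee\simeq V_-/\cN_- .
\end{equation}
The last isomorphism holds because the projection to $V_-$ identifies $U/N_+$ with $N_-^\perp$.

Let $D_\pm=\{(U,N)\in X\times\Gad\mid N\subset U\cap V_\pm\}$, with projections $\pi_\pm$ to $X$ and $p_\pm$ to $\Gad$. Let $\cW=\cU/\cN$ on $D_\pm$. Put
\[
\Phi_\pm=\pi_{\pm*}p_\pm^*,\qquad\cL_\pm=\Phi_\pm(\cO(H)),\qquad\cL=\cL_+\oplus\cL_- .
\]
All statements below are symmetric in the two signs.

\begin{lemma}\label{resolution}
The fibers of $p_+$ are smooth linear sections of codimension $2$ of the spinor tenfold. The map $\pi_+\colon D_+\to D$ is an isomorphism over $D^\circ$, and its fibers over $Z$ are reduced lines.
\end{lemma}
\begin{proof}
The scheme fibers of $\pi_+$ are linear sections of $\Gr(2,U\cap V_+)$. This gives the second statement and $\dim D_+=13$.

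Fix $N$. The spaces $U\in\bS$ containing $N$ form the spinor tenfold of $N^\perp/N\oplus V_-$. The fiber of $p_+$ is the zero locus there of our section of $\cU(1)$. The image of this section in $\cW(1)$ is a vector of a half-spin representation of $\mathrm{Spin}_{10}$. It is invariant under the subgroup $\mathrm{SL}_2=\mathrm{Spin}(N^\perp/N)$ of the stabilizer of $N$, whose central element acts by $-1$. So the image is zero, and the section lies in $N\otimes\cO(1)$.

The resulting map $N^\vee\to\rH^0(\cO(1))$ is nonzero because $\dim D_+=13$, hence injective by $\mathrm{SL}_2$-equivariance. Its image consists of spinors invariant under the second copy of $\rG$. No such spinor is pure, since a maximal isotropic subspace meets the irreducible representation $V_-$ in dimension 2 or 3. The projective dual of the spinor tenfold is the variety of pure spinors. So every hyperplane section in the pencil is smooth, and the base locus of the pencil is smooth of codimension 2.
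\end{proof}

On such a linear section the collection $(\cO,\cW^\vee,\dots,\cO(5),\cW^\vee(5))$ is full and exceptional \cite[Section 6.2]{K1}, \cite[Section 3]{K2}. A fiberwise full exceptional collection on a smooth projective fibration gives a semiorthogonal decomposition \cite[Theorem 3.1]{Sa}. Therefore
\begin{equation}\label{sodD}
\Db(D_+)=\langle\mathsf M(-2),\mathsf M(-1),\dots,\mathsf M(3)\rangle,\qquad
\mathsf M=\langle p_+^*\Db(\Gad),\ \cW^\vee\otimes p_+^*\Db(\Gad)\rangle .
\end{equation}

On a line contracted by $\pi_+$ we have $\cN^\vee=\cO\oplus\cO(1)$ and $\cW^\vee=\cO^{\oplus4}\oplus\cO(-1)$. Suppose that a bundle on $D_+$ has only summands of degree at least $-1$ on these lines. Then its higher direct images vanish. Since the exceptional locus has codimension 2, its pushforward is the underived direct image of its restriction to $D^\circ$. So $\Phi_+(\cO)=\cO_D$, as $D$ is normal, and \eqref{flop} gives
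\begin{equation}\label{flop2}
\begin{gathered}
\Phi_+(\cO(-H))=\cL_-(-2),\qquad\Phi_+(\cN)=\Phi_-(\cN^\vee)(-1),\\
\pi_{+*}(\cW^\vee(H))=\Phi_-\bigl((V_-/\cN)(-H)\bigr)(2).
\end{gathered}
\end{equation}
Moreover $\omega_{D_+}=\cO(-6)$, so $\pi_+^!F=\pi_+^*F(1)[-1]$. Grothendieck duality gives
\begin{equation}\label{dual}
\Phi_\pm(G)^\vee=\Phi_\pm(G^\vee)(1)[-1],\qquad\cL_\pm^\vee=\cL_\mp(-1)[-1].
\end{equation}
In particular, the sheaves $\cL_\pm$ have projective dimension one.

\begin{lemma}\label{extL}
For $\alpha\subset(2,1)$ we have $\Ext^\bullet(\Sigma^\alpha\cU(1),\cL)=\Ext^\bullet(\cL,\Sigma^\alpha\cU^\vee)=0$. Moreover, $\Ext^\bullet(\cA,\cL_\pm)=\Bbbk$.
\end{lemma}
\begin{proof}
We use Bott's theorem on the spinor tenfold, in the form recalled in Appendix \ref{appB}. The vector $(4+\alpha_1,3+\alpha_2,2,1,0)$ has pairs of entries with sums $1$, $2$ and $3$. So $\Sigma^\alpha\cW^\vee(-j)$ is acyclic for $j=1,2,3$, and by the Koszul complex $\Sigma^\alpha\cW^\vee(-1)$ is acyclic on the fibers of $p_+$. Hence $p_{+*}(\Sigma^\alpha\cU^\vee(-1))=0$. This proves the first vanishing, and the second follows from \eqref{dual}.

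In the same way, on a fiber $\cW$ is acyclic and $\rH^\bullet(\Lambda^2\cW)=\Bbbk[-1]$, generated by the Atiyah class of $\cO(1)$. So the factors $\cO$ and $\Lambda^2\cW$ of $\cA^\vee$ cancel under $p_{+*}$, and $p_{+*}\cA^\vee=\Lambda^2\cN=\cO(-H)$. Thus $\Ext^\bullet(\cA,\cL_+)=\rH^\bullet(\Gad,\cO)=\Bbbk$.
\end{proof}

\subsection{The rectangular part}
\begin{proposition}\label{sequence}
There is an exact sequence $0\to\cA'\to\cA\to\cL_+\oplus\cL_-\to0$.
\end{proposition}
\begin{proof}
On $X$ the section $z$ of $\Delta\otimes\cO$ has zero image in $\cU(1)$. The bundles $\cO(-1)$ and $\Lambda^2\cU^\vee(-1)$ are acyclic by Lemma \ref{bottB}. So $z$ gives a nonzero invariant section of $\Lambda^4\cU^\vee(-1)\subset\Lambda^2\cU^\vee\otimes\Lambda^2\cU^\vee(-1)$. For the same reason this section lifts to $\cA\otimes\cA(-1)$, that is, to a map $\varphi\colon\cA'\to\cA$. At a point of the open orbit the section is the $\rG$-invariant 4-form on $U$, which is nondegenerate as a bilinear form on $\Lambda^2U$. So $\varphi$ has rank at least 21.

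The natural map $\cA\to\Lambda^2\cU^\vee\to\cL$ is surjective outside $Z$. Its kernel $\cA''$ is reflexive of rank 22, and $c_1(\cA'')=12-2=10=c_1(\cA')$. By Lemma \ref{extL}, $\varphi$ factors through $\varphi'\colon\cA'\to\cA''$.

Suppose that $\varphi'$ has rank 21. Then its kernel is a line bundle $\cO(a)$, and the reflexive hull of its cokernel is a line bundle $\cO(b)$. Comparing first Chern classes gives $b\le a$. We have $\rH^0(\cA^\vee)=0$ by Lemma \ref{extA}, so $a\le0$. Also $\Ext^1(\cL,\cO)=0$ by Lemma \ref{extL}. Dualizing $0\to\cA''\to\cA\to\cL\to0$ outside $Z$, we get $\Hom(\cA'',\cO)=0$, so $b\ge1$. This is a contradiction.

Hence $\varphi'$ is an injective map of reflexive sheaves with the same rank and $c_1$, so it is an isomorphism. The sheaves $\operatorname{Coker}\varphi$ and $\cL$ have projective dimension one and agree outside $Z$, so they are isomorphic.
\end{proof}

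By Lemma \ref{extL} we have $\Ext^\bullet(\cA',\cL)=0$, and hence $\Ext^\bullet(\cL,\cL)=\Ext^\bullet(\cA,\cL)=\Bbbk^2$. So $\cL_+$ and $\cL_-$ are exceptional and completely orthogonal. By Lemmas \ref{extL} and \ref{extA}, the triple $(\cA,\cL_+,\cL_-)$ is exceptional. Define vector bundles $\cA_\pm=\Ker(\cA\to\cL_\pm)=\LL_\cA\cL_\pm[-1]$. They fit into an exact sequence
\begin{equation}\label{AR}
0\to\cA'\to\cA_+\oplus\cA_-\to\cA\to0 .
\end{equation}
For $j\in\frac12\ZZ$ define categories $\sC_j$ by $\sC_{j+1}=\sC_j(1)$ and
\[
\sC_0=\langle\cO,\cU^\vee\rangle,\qquad
\sC_{1/2}=\langle\cA_+,\cA_-,\cA\rangle=\langle\cA,\cL_+,\cL_-\rangle=\langle\cL_+,\cL_-,\cA'\rangle .
\]
By \eqref{dual}, $\sC_j^\vee=\sC_{-j}$. Let $\sC[a,b]$ be the category generated by the $\sC_j$ with $a\le j\le b$. From now on $\Sigma=\Sigma^{2,1}\cU^\vee$.

\begin{lemma}\label{semiorth}
We have $\Ext^\bullet(\sC_i,\sC_j)=0$ for $0<i-j<7$, and $\Ext^\bullet(\sC_j,\Sigma)=\Ext^\bullet(\Sigma,\sC_{-j})=0$ for $1\le j\le6$.
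\end{lemma}
\begin{proof}
By \eqref{AR}, it suffices to test $\sC_{s+1/2}$ on $\cA(s)$ and $\cA^\vee(s+1)$. The bundle $\cA$ is built from the $\Sigma^\alpha\cU^\vee$ with $\alpha\subset(1,1)$, and by \eqref{kos} the bundle $\cA^\vee$ is built from those with $\alpha\subset(2)$.

Let $F,G\in\{\cA^\vee,\cO,\cU^\vee,\cA\}$. For $1\le s\le6$, Lemma \ref{bottB}(i) gives $\Ext^\bullet(F(s),G)=0$ unless $(F,G,s)$ is $(\cA^\vee,\cA,1)$ or $(\cA,\cA^\vee,6)$. These exceptions have $i-j=0$ and $i-j=7$. The cases needed for $s=0$ are in Lemma \ref{extA}, and those for $s=7$ are Serre dual to them. The statements about $\Sigma$ also follow from Lemma \ref{bottB}(i) and Serre duality.
\end{proof}

\subsection{Further objects}
\begin{lemma}\label{image}
We have $\Phi_\pm(\Db(\Gad))\subset\sC[-\frac32,\frac12]$ and $\cU^\vee\otimes\cL_\pm\in\sC[-\frac12,\frac32]$.
\end{lemma}
\begin{proof}
The map $V_-\otimes\cO\to\cU^\vee$ has corank two on $D^\circ$, and its determinant has divisor $2D$. So outside $Z$ its cokernel is the bundle $\cN_+^\vee$ on $D^\circ$. The cokernel has projective dimension one, hence equals $\Phi_+(\cN^\vee)$. Together with \eqref{flop2}, this gives
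\begin{equation}\label{five}
\begin{gathered}
\Phi_\pm(\cO(-H))\in\sC_{-3/2},\qquad\Phi_\pm(\cN)\in\sC_{-1},\qquad\Phi_\pm(\cO)\in\sC[-1,0],\\
\Phi_\pm(\cN^\vee)\in\sC_0,\qquad\Phi_\pm(\cO(H))\in\sC_{1/2}.
\end{gathered}
\end{equation}

Take the symmetric square of this two-term resolution, placed in degrees $-2,-1,0$, and define $M$ by the triangle
\[
M[1]\to\{\Lambda^2V_-\otimes\cO\to V_-\otimes\cU^\vee\to S^2\cU^\vee\}\to\Phi_+(S^2\cN^\vee).
\]
We claim that $M\simeq\cL_+(-1)$. Outside $Z$ the middle complex has cohomology $S^2\cN_+^\vee$ in degree $0$ and $\Lambda^2\cN_+^\vee(-D)$ in degree $-1$. So the claim holds there.

The map $S^2\cU^\vee\to\Phi_+(S^2\cN^\vee)$ is surjective. Indeed, on each contracted line $S^2\cU^\vee\to S^2\cN^\vee$ is surjective on sections, so its kernel has no $\rH^1$. Hence $M$ lies in degrees at most 1. The local cohomology sheaves $\mathcal H^i_Z$ of the second and third terms of the triangle vanish for $i\le1$; for the second term this is because $Z$ has codimension 4. So $\mathcal H^i_Z(M)=0$ for $i\le2$. These two properties imply $M\simeq\tau_{\le1}j_*j^*M$, where $j\colon X\setminus Z\to X$ is the embedding. The sheaf $\cL_+(-1)$ has the same two properties, and the claim follows.

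Using \eqref{kos} and then \eqref{dual}, we conclude that
\begin{equation}\label{sixth}
\Phi_\pm(S^2\cN^\vee)\in\sC[-\tfrac12,0],\qquad\Phi_\pm(S^2\cN)\in\sC[-1,-\tfrac12].
\end{equation}
Twisting \eqref{filt} by $\cO(H)$ now gives $\Phi_\pm(\cN^\vee(H))\in\sC[-\frac12,\frac12]$. By \eqref{gad} and \eqref{five} this proves the first statement.

The sheaf $\cU^\vee\otimes\cL_+$ is an extension of $\Phi_+(\cN^\vee(H))$ by $\pi_{+*}(\cW^\vee(H))$. By \eqref{flop2} and \eqref{filt}, the latter is an extension of $\Phi_-(\cN)(2)$ by $\Phi_-(S^2\cN)(2)$. Both lie in $\sC[1,\frac32]$ by \eqref{five} and \eqref{sixth}.
\end{proof}

Let $\sK=\langle\cA^\vee,\cO,\cU^\vee,\cA\rangle$. This category is self-dual, and by \eqref{kos} it is generated by the $\Sigma^\alpha\cU^\vee$ with $|\alpha|\le2$.

\begin{proposition}\label{period}
We have $\Sigma\equiv\Sigma^\vee[3]\bmod\sK$ and
\[
\Sigma\equiv\cU^\vee\otimes\cA\equiv\Sigma^\vee(1)[1]\equiv\Sigma(1)[-2]\mod\sC[-\tfrac12,\tfrac32].
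\]
\end{proposition}
\begin{proof}
For the first congruence apply $\Sigma^{2,1}$ to the resolution $\cU\to V_{14}\otimes\cO$ of $\cU^\vee$. By \eqref{spin}, $\Lambda^3\cU^\vee\in\sC[0,\frac32]$, and dually $\Lambda^3\cU(1)\in\sC[-\frac12,1]$. So $\cU^\vee\otimes\cA\equiv\Sigma$ and $\cU\otimes\cA'\equiv\Sigma^\vee(1)$. Proposition \ref{sequence} and Lemma \ref{image} give $\cU^\vee\otimes\cA\equiv\cU^\vee\otimes\cA'$. The tautological sequence gives $\cU^\vee\otimes\cA'\equiv\cU\otimes\cA'[1]$. The last congruence is a twist of the first.
\end{proof}

\subsection{Fullness}
Put $\sW=\sC[-\frac32,5]$. By Lemma \ref{semiorth}, Theorem \ref{rotation} applies to $\sW$ with $\mathsf B=\sC[-\frac32,-1]$. Let
\[
R=\LL_\sW\Sigma=\LL_{\sC[-3/2,1/2]}\Sigma,\qquad\sD=\langle R,\sW\rangle .
\]

\begin{lemma}\label{residual}
The object $R$ is exceptional, and $\tau R\simeq R[2]$.
\end{lemma}
\begin{proof}
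By Proposition \ref{period}, $R\equiv\Sigma(2)[-4]\bmod\sW$. By Lemma \ref{semiorth}, $\Sigma(2)\in{}^\perp\sC[-\frac32,\frac12]$. Hence
\[
\Ext^\bullet(R,R)=\Ext^\bullet(\Sigma(2),R)[4]=\Ext^\bullet(\Sigma(2),\Sigma)[4]=\Bbbk,
\]
where the last equality is Lemma \ref{bottB}(i). The second claim follows from $R(1)\equiv\Sigma(1)\equiv R[2]\bmod\sW$.
\end{proof}

\begin{theorem}\label{fullB}
We have $\sD=\Db(X)$.
\end{theorem}
\begin{proof}
We first show that $\pi_{+*}\mathsf M(s)\subset\sD$ for $s=1,2,3$. The category $\pi_{+*}\mathsf M(s)$ is generated by the objects $\Phi_+(G)(s)$ and $\cU^\vee\otimes\Phi_+(G)(s)$. The former lie in $\sC[-\frac12,\frac72]$ by Lemma \ref{image}. By that lemma and Proposition \ref{period},
\[
\cU^\vee\otimes\sC_0\subset\sC[-\tfrac12,\tfrac12],\qquad
\cU^\vee\otimes\sC_{1/2}\subset\langle\sC[-\tfrac12,\tfrac32],\Sigma\rangle .
\]
So the latter lie in the category generated by $\sC[-\frac32,\frac92]$ and $\Sigma(-1),\dots,\Sigma(3)$. These twists of $\Sigma$ belong to $\sD$ by Proposition \ref{period}.

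Let $\mathsf N=\sD^\perp$ and $F\in\mathsf N$. By adjunction and \eqref{sodD},
\[
\pi_+^!F\in\langle\mathsf M(1),\mathsf M(2),\mathsf M(3)\rangle^\perp=\langle\mathsf M(-2),\mathsf M(-1),\mathsf M\rangle .
\]
Twist by $\cO(3)$ and push forward. By the first step,
\begin{equation}\label{key}
F(4)\otimes\cO_D\in\sD .
\end{equation}

By Lemma \ref{residual}, $\mathsf N$ is admissible and $\tau$ restricts to an autoequivalence of $\mathsf N$. So the Serre functor of $\mathsf N$ is $\tau^{-7}[14]$. The equation of $D$ gives a functorial triangle
\[
\tau^3F\to\tau^4F\to\LL_\sW(F(4)\otimes\cO_D).
\]
Its third term lies in $\mathsf N$ because the first two do, and it lies in $\sD$ by \eqref{key}. So it vanishes, and $\tau^3\simeq\tau^4$ on $\mathsf N$. This isomorphism is induced by a morphism of Fourier--Mukai kernels, as are those of Theorem \ref{rotation}. Hence $\tau\simeq\mathrm{id}$ on $\mathsf N$, and the Serre functor of $\mathsf N$ is $[14]$. Since $X$ is a Fano variety of dimension 14, Theorem \ref{CY} gives $\mathsf N=0$.
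\end{proof}

\subsection{The residual bundle and strongness}
\begin{lemma}\label{positive}
Let $Y$ be one of $\cO(t)$, $\cU^\vee(t)$, $\cA(t)$, $\cA'(t)$, $\cA_\pm(t)$ with $t\ge0$. Then
\begin{enumerate}
\item[(a)] $\Ext^{>1}(\Sigma^\beta\cU^\vee,Y)=0$ for $\beta\subset(2,1)$;
\item[(b)] $\Ext^{>0}(G,Y)=0$ for $G\in\{\cO,\cU^\vee,\cA(-1),\cA^\vee,\cA_\pm(-1)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{AR} we may omit $\cA_\pm$ in both arguments. Leave aside $G=\cA^\vee$ for the moment. For the first three choices of $Y$ the statements follow from Lemma \ref{bottB}(ii). For $Y=\cA'(t)$, the sequences \eqref{spin} reduce the vanishing of $\Ext^i(-,Y)$ to that of $\Ext^i(-,\cO(t))$, $\Ext^{i+1}(-,\cU^\vee(t-1))$ and $\Ext^{i+1}(-,\Lambda^3\cU^\vee(t-1))$. These vanish by Lemma \ref{bottB}(i), (ii) and (iv).

For $G=\cA^\vee$ we need $\rH^{>0}(\Lambda^2\cU^\vee\otimes Y)=0$. The dual of \eqref{kos} reduces this to $\rH^{>0}(Y)=\rH^{>1}(\cU\otimes Y)=\rH^{>2}(S^2\cU\otimes Y)=0$, which we have proved.
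\end{proof}

Let $\cS=\RR_{\sC_0}(\cA^\vee)[2]=\RR_{\sC_0}(S^2\cU^\vee)$, so that $\sK=\langle\cO,\cU^\vee,\cS,\cA\rangle$. By Lemma \ref{bottB}, $\Ext^\bullet(S^2\cU^\vee,\cO)=0$ and $\Ext^\bullet(S^2\cU^\vee,\cU^\vee)$ is concentrated in degree 1. So $\cS$ is an extension of $S^2\cU^\vee$ by a sum of copies of $\cU^\vee$. Define
\[
\Sigma'=\RR_{\langle\cO,\cU^\vee,\cS\rangle}\Sigma,\qquad\Sigma''=\RR_\cA\Sigma',\qquad\cF=\LL_\cA\Sigma'[-1].
\]
By Lemma \ref{extA}, $\Ext^\bullet(\cA,\Sigma')=\Ext^\bullet(\cA,\Sigma)$ is concentrated in degree 0. So there is a triangle
\begin{equation}\label{triF}
\cF\to\Hom(\cA,\Sigma)\otimes\cA\to\Sigma' .
\end{equation}

Let $\mathsf T$ be the closure under extensions of the objects $\Sigma^\beta\cU^\vee[-i]$ with $\beta\subset(2,1)$ and $i\ge0$. For $T\in\mathsf T$ and $Y\in\{\cO,\cU^\vee,\cS,\cA\}$ we have $\Ext^{>1}(T,Y)=0$ by Lemma \ref{bottB}(ii). The mutation $\RR_YT$ is an extension of $T$ by $\bigoplus_i\Ext^i(T,Y)^\vee\otimes Y[i-1]$, so it lies in $\mathsf T$. Therefore $\Sigma',\Sigma''\in\mathsf T$.

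\begin{proposition}\label{bundle}
The object $\cF$ is an exceptional vector bundle, and $\Db(X)=\langle\cF,\sC[\frac12,7]\rangle$.
\end{proposition}
\begin{proof}
The category generated by $\sK$ and $\Sigma$ is self-dual by Proposition \ref{period}. By Lemmas \ref{extL} and \ref{semiorth}, it is right orthogonal to $\cL$ and $\sC[1,6]$. Dually, it is left orthogonal to $\cL(-1)$ and $\sC[-6,-1]$. It follows that
\begin{equation}\label{position}
\cF\in{}^\perp\sC[-6,0]\cap\sC[\tfrac12,6]^\perp .
\end{equation}
Since $\cF\equiv R[-1]\bmod\sW$, the equivalence \eqref{quot} shows that $\cF[1]$ is the right mutation of $R$ through $\sC[-\frac32,0]$. So $\cF$ is exceptional, and Theorem \ref{fullB} and Serre moves give the decomposition.

Put $M=(\Sigma'')^\vee(1)$. Dualizing the orthogonality properties of $\Sigma''$, we see that $M$ is left orthogonal to $\sC[-\frac12,0]$, and right orthogonal to $\sK(1)$ and $\cL(1)$. Hence
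\[
\LL_{\langle\cL_+,\cL_-\rangle}M\in{}^\perp\sC[-\tfrac12,0]\cap\sC[\tfrac12,\tfrac32]^\perp .
\]
By Proposition \ref{period}, $M\equiv\Sigma^\vee(1)\equiv\Sigma[-1]\equiv\cF$ modulo $\sC[-\frac12,\frac32]$. So by \eqref{quot} and \eqref{position} this mutation is $\cF$, and we have a triangle
\[
\textstyle\bigoplus_\pm\Ext^\bullet(\cL_\pm,M)\otimes\cL_\pm\to M\to\cF .
\]
Using \eqref{dual}, Proposition \ref{sequence} and $\Ext^\bullet(\Sigma'',\cA)=0$, we get
\[
\Ext^i(\cL,M)=\Ext^{i-1}(\Sigma'',\cL)=\Ext^i(\Sigma'',\cA').
\]
This vanishes for $i>1$ by Lemma \ref{positive}(a). The duals of objects of $\mathsf T$ have cohomology sheaves only in degrees $\le0$. So the same holds for $M$, and then for $\cF$. By the dual of \eqref{triF} it also holds for $\cF^\vee$. Hence $\cF$ is a vector bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{semiorth} and Proposition \ref{bundle}, \eqref{colB} is a full exceptional collection of vector bundles. The triple $(\cA_+,\cA_-,\cA)$ is strong, because $\cA_+$ and $\cA_-$ are orthogonal and $\Ext^\bullet(\cA_\pm,\cA)=\Bbbk$. Every other pair of members different from $\cF$ is, up to a twist, covered by Lemma \ref{positive}(b).

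Finally, let $Y\ne\cF$ be a member of \eqref{colB}. Then $\Ext^{>0}(\cA,Y)=0$ by what we have just shown. Also $\Ext^{>1}(\Sigma',Y)=0$ by Lemma \ref{positive}(a), since $\Sigma'\in\mathsf T$. By \eqref{triF}, $\Ext^{>0}(\cF,Y)=0$.
\end{proof}

\appendix

\section{Cohomology computations on $\CG$}\label{appA}

The characteristic is arbitrary in this appendix. On $\Fl(1,2,3;V)$ let $M_i=(\cU_i/\cU_{i-1})^\vee$. For $a_1\ge a_2\ge a_3$, let $\nabla^a$ be the pushforward of $M^a=M_1^{a_1}M_2^{a_2}M_3^{a_3}$ to $\Gr(3,V)$. For example, $\cU=\nabla^{0,0,-1}$, $S^j\cU^\vee=\nabla^{j,0,0}$ and $\EU/\cO=\nabla^{1,0,-1}$. The bundles $\nabla^{b_1,b_2}$ on $\Gr(2,V)$ are defined in the same way. We use three facts that hold in all characteristics.
\begin{itemize}
\item Dominant line bundles on flag varieties have no higher cohomology (Kempf, \cite[II.4.5]{J}).
\item The product $\nabla^a\otimes\nabla^b$ is filtered by bundles $\nabla^c$, with multiplicities given by the Littlewood--Richardson rule \cite[II.4.21]{J}.
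\item For $r\ne0$, the bundle $\Omega^j_{\PP^n}(r)$ has only $\rH^0$ if $r>j$, has only $\rH^n$ if $r<j-n$, and is acyclic otherwise. For $r=0$ its cohomology is $\Bbbk[-j]$.
\end{itemize}

\subsection{Cohomology}
\begin{lemma}\label{bottA}
On $\CG$ the following hold.
\begin{enumerate}
\item[(i)] If $a_3\ge-2$, then $\rH^{>0}(\nabla^a)=0$. Also $\rH^{>2}(\nabla^{a_1,0,-3})=0$.
\item[(ii)] The bundle $\nabla^a$ is acyclic if $a_3=-1$ and $a_2\le0$, if $a_3=-2$ and $a_2\le1$, or if $a_3=-3$ and $a_2\in\{-2,-1\}$.
\item[(iii)] If $a_3=0$, restriction from $\Gr(3,V)$ is an isomorphism on $\rH^\bullet(\nabla^a)$.
\item[(iv)] We have $h^0(\nabla^{1,1,-1})=1$ and $h^0(\nabla^{2,1,-1})=7$.
\end{enumerate}
On $\Gr(3,V)$, the bundle $\nabla^a$ is acyclic if $a_3=-1$, and $\cP^\vee\otimes\nabla^a$ is acyclic if $a_3\in\{-1,0\}$.
\end{lemma}
\begin{proof}
The Koszul complex of $\lambda$ has terms $\nabla^a\otimes\Lambda^l\cQ(-l)$ in degrees $-l$, $0\le l\le4$. Each term is the pushforward of $\nabla^{a_1,a_2}\otimes M_3^{a_3}\otimes\Lambda^l\cQ(-l)$ from $\Fl(2,3;V)$. We push this bundle to $\Gr(2,V)$ instead. On the fibers $\PP^4$ it is a sum of copies of $\Omega^{4-l}(a_3+5-2l)$.

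If $a_3\ge l$, the weight is dominant and the term contributes only to degree $-l$. For $a_3\ge-3$ the remaining nonzero direct images are listed below. Here $\cQ_2=V/\cU_2$, and the degree includes the shift by $l$.
\[
\begin{array}{c|c|c}
(l,a_3)&\text{direct image on }\Gr(2,V)&\text{degree}\\ \hline
(4,3)&\nabla^{a_1-3,a_2-3}&-4\\
(3,1)&\nabla^{a_1-2,a_2-2}&-2\\
(2,-1)&\nabla^{a_1-1,a_2-1}&0\\
(4,-2)&\nabla^{a_1-2,a_2-2}&0\\
(1,-3)&\nabla^{a_1,a_2}&2\\
(3,-3)&\nabla^{a_1-1,a_2-1}\otimes\cQ_2^\vee&1\\
(4,-3)&\nabla^{a_1-2,a_2-2}\otimes\cQ_2&0
\end{array}
\]
Next use the $\PP^5$-bundle $\Fl(1,2;V)\to\PP(V)$. The bundle $\nabla^{b_1,b_2}$ has only $\rH^0$ if $b_2\ge0$, and it is acyclic if $-5\le b_2\le-1$. The last two rows give $\Omega^1(a_2)$ and $\Omega^4(a_2+3)$ on $\PP^5$. For $-2\le a_2\le0$ these are acyclic, except for $\Omega^1$ when $a_2=0$. In that case the contribution is $\rH^0(\PP(V),\cO(a_1-1))$ in degree 2. Statements (i)--(iv) follow.

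The last assertion holds because $\cO(-1)$, $\Omega^2(1)$ and $\Omega^2(2)$ are acyclic on $\PP^4$.
\end{proof}

\begin{lemma}\label{acyclic}
The following bundles are acyclic on $\CG$:
\begin{enumerate}
\item[(a)] $(\cU^\vee)^{\otimes i}\otimes\cU^{\otimes j}(-s)$ for $i,j\le2$, $i+j\le3$ and $1\le s\le3$;
\item[(b)] $\cU$, $\cU\otimes\cU$, $\EU\otimes\cU$ and $\nabla^{1,0,-1}$;
\item[(c)] $\cP^\vee\otimes T(-s)$ for $T\in\fB\cup\{\EU\}$ and $0\le s\le3$;
\item[(d)] $\cP^\vee\otimes\cP^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), Serre duality lets us assume that $s=1$, or that $s=2$ and $j\le1$. Then all factors are covered by Lemma \ref{bottA}(ii). The same is true in (b).

For (c) and (d) we use the Koszul complex
\begin{equation}\label{kosP}
0\to\cP^\vee\to\Lambda^2V^\vee\otimes\cO\to V^\vee\otimes\cU^\vee\to S^2\cU^\vee\to0 .
\end{equation}
In (c), Serre duality exchanges $s$ and $3-s$. For $s=1$, all factors $\nabla^b$ of $S^j\cU^\vee\otimes T(-1)$ have $b_3\in\{-2,-1\}$ and $b_2\le0$, so they are acyclic.

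Let $s=0$. A factor $\nabla^a$ of $T$ has $a_2=0$ and $a_1,-a_3\in\{0,1\}$. For a bundle $G$ on the Grassmannian, let $C(G)$ be the cone of $\mathrm R\Gamma(\Gr(3,V),G)\to\mathrm R\Gamma(\CG,G)$. Since $\cP^\vee\otimes\nabla^a$ is acyclic on $\Gr(3,V)$, it suffices to show that $C(\cP^\vee\otimes\nabla^a)=0$. By Lemma \ref{bottA}, $C$ vanishes on all factors of $S^j\cU^\vee\otimes\nabla^a$, $j\le2$, with two exceptions. These occur for $a=(1,0,-1)$ and are $\nabla^{1,1,-1}$ for $j=1$ and $\nabla^{2,1,-1}$ for $j=2$. It remains to see that \eqref{kosP} induces an isomorphism
\[
V^\vee\otimes\rH^0(\CG,\nabla^{1,1,-1})\to\rH^0(\CG,\nabla^{2,1,-1}).
\]
Filter $\cU^\vee$ by the $M_i$ on the flag bundle of $\cU$ over $\CG$. The two factors come from the graded pieces $M_2M^a$ and $M_1M_2M^a$. So the map is the multiplication of sections of $M_1$ and $M_2M^a$, where $\rH^0(M_1)=V^\vee$. The flag bundle is integral and $h^0(M_2M^a)=1$, so the map is injective. Both sides have dimension 7. This proves (c).

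For (d), all factors of $S^i\cU^\vee\otimes S^j\cU^\vee$ have last entry 0, so $C(\cP^\vee\otimes\cP^\vee)=0$ by \eqref{kosP}. On $\Gr(3,V)$ the bundles $\cP^\vee\otimes S^j\cU^\vee$ are acyclic, and hence so is $\cP^\vee\otimes\cP^\vee$.
\end{proof}

\subsection{Exceptionality}
\begin{proposition}\label{exceptional}
We have $\Ext^\bullet(\cU,\cK)=\Bbbk[-1]$. If $\cE$ is the nonsplit extension \eqref{defE}, then \eqref{colA} is exceptional, and
\[
\Ext^\bullet(\fB(s),\cE)=\Ext^\bullet(\cP(s),\cE)=0\qquad\text{for }1\le s\le4 .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{acyclic}(a),(b) and $\rH^\bullet(\cO)=\Bbbk$, the collection $(\fB,\dots,\fB(3))$ is exceptional. By (c) and (d), $\Ext^\bullet(\cP,\fB(-s))=0$ for $0\le s\le3$ and $\Ext^\bullet(\cP(1),\cP)=0$.

Modulo $\cO$, $\cU$ and $\Lambda^2\cU=\cU^\vee(-1)$ we have $\cP\equiv\Gamma^2\cU[2]\equiv\cU\otimes\cU[2]$. Using \eqref{kosP} and (b), we get
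\[
\Ext^\bullet(\cP,\cP)=\rH^\bullet(\cP^\vee\otimes\cU\otimes\cU)[2]=\rH^\bullet(S^2\cU^\vee\otimes\cU\otimes\cU)=\Bbbk .
\]
Indeed, the last bundle has one factor $\cO$, and its other factors are acyclic by Lemma \ref{bottA}(ii).

The bundle $\cU^\vee\otimes\nabla^{1,0,-1}$ has factors $\nabla^{1,0,0}$, $\nabla^{1,1,-1}$ and $\nabla^{2,0,-1}$. So its cohomology is 8-dimensional and lies in degree 0. The map to it from $V^\vee=\rH^\bullet(V^\vee\otimes\EU)$ is injective, because $\cU^\vee\to\cU^\vee\otimes\nabla^{1,0,-1}$ is. Hence $\Ext^\bullet(\cU,\cK)=\Bbbk[-1]$ and $\Ext^\bullet(\cU(1),\cE)=0$. Since $\cE(-1)$ is built from $\cU$ and $\nabla^{1,0,-1}$, the other vanishings for $\cE$ follow from Lemma \ref{acyclic}.

Finally, $\cE(-1)\equiv\EU[-1]$ modulo $\cU$ and $\cO$. So by (b),
\[
\Ext^\bullet(\cE,\cE)=\Ext^\bullet(\EU,\cE(-1))[1]=\rH^\bullet(\EU\otimes\nabla^{1,0,-1})=\Bbbk ,
\]
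since again one factor is $\cO$ and the others are acyclic. The remaining vanishings needed for \eqref{colA} are twists or Serre duals of those above.
\end{proof}

\section{Cohomology computations on $\DG$}\label{appB}

Here $\operatorname{char}\Bbbk=0$ and $X=\DG$. For Young diagrams $\alpha,\beta$, let $\Sigma^{\alpha;\beta}$ be the Schur functor of $\cU^\vee$ with weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)\in\ZZ^7$. The product $\Sigma^\alpha\cU^\vee\otimes\Sigma^\beta\cU$ is a sum of bundles $\Sigma^{\alpha';\beta'}$ with $\alpha'\subset\alpha$, $\beta'\subset\beta$ and $|\alpha'|-|\beta'|=|\alpha|-|\beta|$. The summand $\Sigma^{\alpha;\beta}$ occurs once.

\subsection{The Borel--Bott--Weil theorem}
On the spinor variety of $\mathrm{Spin}_{2m}$ the theorem reads as follows. Put $u=\gamma+(m-1,\dots,1,0)$. The bundle $\Sigma^\gamma\cU^\vee(-n)$ is acyclic if $u_i+u_j=n$ for some $i<j$. Otherwise its cohomology is an irreducible representation placed in degree
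\[
\ell=\#\{i<j\mid u_i+u_j<n\}.
\]
Its highest weight plus $(m-1,\dots,0)$ is the dominant Weyl conjugate of $(u_i-n/2)_i$.

The Koszul complex of $X\subset\bS$ has terms $\Lambda^k\cU^\vee(-k)$, $0\le k\le7$. By the Pieri rule, the contributions to $\rH^\bullet(X,\Sigma^\gamma\cU^\vee(t))$ come from the strictly decreasing vectors $u$ obtained by adding 1 to $k$ entries of $\gamma+(6,\dots,0)$. Here $n=k-t$. Such a vector contributes to degree $\ell-k$ if no two of its entries sum to $n$, and otherwise it does not contribute.

\subsection{Cohomology}
\begin{lemma}\label{bottB}
Let $\alpha,\beta\subset(2,1)$. On $X$ the following hold.
\begin{enumerate}
\item[(i)] For $-6\le t\le-1$ the bundle $\Sigma^{\alpha;\beta}(t)$ is acyclic, unless $\alpha=\beta=(2,1)$, or $(t,\alpha_2,\beta_1)=(-1,1,2)$, or $(t,\alpha_1,\beta_2)=(-6,2,1)$. Moreover, $\rH^\bullet(\Sigma^{2,1;2,1}(-2))=\Bbbk[-4]$.
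\item[(ii)] For $t\ge0$ we have $\rH^{>1}(\Sigma^{\alpha;\beta}(t))=0$. The group $\rH^1$ also vanishes if $|\beta|\le1$, or if $t\ge1$ and $\beta_1\le1$.
\item[(iii)] If $\alpha=\varnothing$ or $\beta_1\le1$, restriction from $\bS$ is an isomorphism on $\rH^\bullet(\Sigma^{\alpha;\beta})$, except when $\beta=(1)$ and $\alpha_2=1$. If $\beta_1=2$, then $\rH^0(\Sigma^{\alpha;\beta})=0$.
\item[(iv)] We have $\rH^{>2}(\Lambda^3\cU^\vee\otimes\Sigma^\beta\cU(t))=0$ for $t\ge-1$. The group $\rH^2$ also vanishes if $t\ge0$ or $|\beta|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)--(iii) we start from the vector $(6+\alpha_1,5+\alpha_2,4,3,2,1-\beta_2,-\beta_1)$. So
\[
u_1\le9,\qquad u_2\le7,\qquad 5\ge u_3>u_4>u_5\ge2,\qquad u_6\ge0,\qquad u_7\ge-2 .
\]
Serre duality replaces $(\alpha,\beta,t,k,n)$ by $(\beta,\alpha,-7-t,7-k,14-n)$. For $t\ge0$ we always have $n\le7$. So it is enough to list the contributions with $n\le7$. Divide the integers into classes $\{v,n-v\}$. A contributing vector meets each class at most once. Call $(u_3,\dots,u_7)$ the tail of $u$.

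\smallskip
\emph{The cases $n=7,5,3$.} For $n=7$ the interval $[-2,9]$ meets only six classes. For $n=5$ it meets seven, but $u$ would have to contain both 8 and 9. For $n=3$ the interval $[-2,5]$, which contains the tail, meets only four classes. So there are no contributions.

\emph{The cases $n=6,4,2$.} For $n=6$ the vector $u$ must meet all seven classes in $[-2,9]$. This forces $u=(9,7,5,3,2,0,-2)$ or $(9,7,5,4,3,0,-2)$. Then $\alpha=\beta=(2,1)$, and $t=-3$ or $t=-1$ respectively.

For $n=4$ and $n=2$ the tail must meet all five classes in $[-2,5]$. For $n=4$ this also forces $u_2=7$. The table lists the possible tails and all contributions $(\alpha;\beta)$ with $t\le0$. We write $21$ for $(2,1)$, and so on.
\[
\begin{array}{c|c|c|c|c|c}
n&\text{tail}&\ell&t=-2&t=-1&t=0\\ \hline
4&5,3,2,0,-2&6&(21;21)&(21;21),\ (11;21)&\\
4&5,4,2,1,-2&5&&(21;2)&(21;2),\ (11;2),\ (21;21)\\
4&5,4,3,2,-2&4&&&\\
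2&5,3,2,1,-2&3&&(11;2),\ (21;2)&(\alpha\ne\varnothing;2),\ (11;21),\ (21;21)\\
2&5,4,2,1,-1&2&&&(11;1),\ (21;1)\\
2&5,4,3,1,0&1&&&\\
2&5,4,3,2,1&0&&&
\end{array}
\]
The degree of a contribution is $\ell-n-t$. The first row occurs only for $t<0$, and the other rows have degree $\le0$ for $t\ge1$. The entry with $t=-2$ has $u=(8,7,5,3,2,0,-2)$ and gives the trivial representation in degree 4.

\emph{The case $n=1$.} The tail contains 5 and 4. So $k\ge2\ge\ell$, and $t\ge1$.

\emph{The case $n\le0$.} Only $u_6+u_7$ can be less than $n$, so $\ell\le1$. If $k\ge1$, then $t\ge1$ and the degree is $\le0$. The term $k=0$ is the cohomology on $\bS$. It has $\ell=1$ only for $(\beta,t)=(11,0)$ and $(21,1)$. For $t=0$ it vanishes unless $\beta=\varnothing$ or $(1,1)$.

\smallskip
This proves (i)--(iii). For (iv), the summands $\Sigma^{\alpha';\beta'}$ with $\alpha'\subset(1,1)$ are covered by the list above. They have $|\alpha'|\ge|\beta'|$, so for $t=-1$ only $(11;2)$ contributes, and it does so in degree 2.

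For the remaining summand we start from $(7,6,5,3,2,1-\beta_2,-\beta_1)$, and $n\le8$. Now $u$ lies in $[-2,8]$, and only $u_7$ can be negative. For $5\le n\le8$ it can meet at most six classes, so there are no contributions.

For $n=4$, the vector $u$ is $(8,7,5,*,*,*,-2)$ or $(8,7,6,*,*,*,-1)$, where the stars stand for $(3,2,0)$, $(4,2,1)$ or $(4,3,2)$. The first of these six vectors forces $t=-2$. The others have $\ell\le5$, and $\ell\le4$ if $|\beta|\le1$. For $n=3$ we get $u=(8,7,6,4,*,*,-2)$, so $k\ge4\ge\ell$. For $n=1,2$ only pairs containing $u_7$ count towards $\ell$. This gives $\ell\le n+1$, and $\ell\le n$ if $|\beta|\le1$. For $n\le0$ we have $\ell\le1$.

In all cases the degree is at most $\max(1-t,1)$, and it is at most 1 if $|\beta|\le1$. This proves (iv).
\end{proof}

\subsection{Exceptionality}
\begin{lemma}\label{extA}
The collection $(\cA^\vee,\cO,\cU^\vee,\cA)$ on $X$ is exceptional, and $\Ext^{>0}(\cA,\Sigma^{2,1}\cU^\vee)=0$.
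\end{lemma}
\begin{proof}
The pair $(\cO,\cU^\vee)$ is exceptional by Lemma \ref{bottB}(iii) and Bott's theorem. Let $Y=\Sigma^\alpha\cU^\vee$ with $\alpha\subset(2,1)$. The dual of \eqref{defA} gives a connecting map
\[
\rH^0(Y)\to\rH^1(\Lambda^2\cU\otimes Y)=\rH^1(\Sigma^{\alpha;1,1}).
\]
By Lemma \ref{bottB}(ii),(iii), both groups are the same on $X$ as on $\bS$. By Bott's theorem they are the same irreducible representation of $\mathrm{Spin}_{14}$. The map is the product with $c_1(\cO(1))\in\rH^1(\Omega_\bS)$. It is nonzero: on a line in $\bS$ the globally generated bundle $Y$ has a trivial quotient, and $c_1(\cO(1))$ restricts nontrivially. So the map is an isomorphism.

Hence $\Ext^\bullet(\cA,Y)=\rH^0(X,\Lambda^2\cU\otimes Y)$, placed in degree 0. By Lemma \ref{bottB}(iii), this space is zero for $\alpha=\varnothing,(1),(2)$ and is $\Bbbk$ for $\alpha=(1,1)$. So $\cA$ is exceptional. It is left orthogonal to $\cO$, $\cU^\vee$ and $\cU$, and by \eqref{kos} also to $\cA^\vee$. The remaining conditions follow by dualizing.
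\end{proof}

\end{document}
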